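\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\El}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Flows by powers of the scalar curvature]{Universal curvature pinching for flows by powers of the scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Curvature flow, convex body, pinching, type I singularity.}
\subjclass[2020]{53E10; 52A20}

\begin{abstract}
We study closed strictly convex hypersurfaces in $\RR^{n+1}$ which contract by a power $\beta>1/2$ of the scalar curvature. With no further assumption on the initial hypersurface, we prove that near the extinction time all principal curvatures are comparable to those of the shrinking sphere, with a constant depending only on $n$ and $\beta$. Thus every singularity is of type I, and every blow-up limit is compact, smooth and uniformly pinched. We obtain the same estimate for a range of powers of the higher mean curvatures under a symmetry assumption. For initial data with a symmetry of cohomogeneity one, we deduce convergence to a round point.
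\end{abstract}

\maketitle

\section{Introduction}

Suppose that $X_0:M^n\to\RR^{n+1}$, $n\geq3$, is a smooth embedding of a closed connected manifold whose image $M_0=\partial\Omega_0$ is strictly convex, meaning that its principal curvatures $\kappa_1\leq\dots\leq\kappa_n$ are positive. This paper concerns the contracting flow
\begin{equation}\label{flow}
\left\{\begin{aligned}
\frac{\partial}{\partial t}X(x,t)&=-E_k^{\alpha/k}(x,t)\,\nu(x,t),\\
X(\cdot,0)&=X_0.
\end{aligned}\right.
\end{equation}
Here $\alpha>1$, $2\leq k\leq n-1$, $\nu$ is the outward unit normal, and $E_k=\binom nk^{-1}\sigma_k(\kappa)$ is the $k$-th mean curvature. In particular $E_2$ is a constant multiple of the scalar curvature. The hypersurfaces $M_t=\partial\Omega_t$ stay smooth and strictly convex, and shrink to a point at a finite time $T$ (see \cite[Theorem 1.1 and Remark 5.1]{GHL}). We take this point as the origin. The sphere which disappears at the same time has radius
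\[
\ell(t)=\big((1+\alpha)(T-t)\big)^{\frac1{1+\alpha}}.
\]
Our main theorem covers every power of the scalar curvature of degree greater than one.

\begin{thm}\label{main}
Let $n\geq3$, $k=2$ and $\alpha>1$. There is a constant $C=C(n,\alpha)$ such that, for every closed strictly convex $M_0$, the solution of \eqref{flow} satisfies
\begin{equation}\label{pinch}
\frac1{C\ell(t)}\leq\kappa_i(x,t)\leq\frac C{\ell(t)},\qquad x\in M,\quad i=1,\dots,n,
\end{equation}
for all $t$ sufficiently close to $T$. Every sequence $M_{t_i}/\ell(t_i)$ with $t_i\to T$ has a subsequence which converges smoothly to a closed strictly convex hypersurface enclosing the origin.
\end{thm}

\begin{thm}\label{higher}
Let $3\leq k\leq n-1$ and $k/2<\alpha\leq n$. Suppose that $M_0$ is invariant under a group of isometries with exactly one fixed point, for example that it is centrally symmetric. Then the conclusions of Theorem \ref{main} hold with $C=C(n,k,\alpha)$.
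\end{thm}

\begin{thm}\label{round}
In the situation of Theorem \ref{main} or Theorem \ref{higher}, suppose that $M_0$ is invariant under a compact subgroup of $O(n+1)$ acting on $\Sn$ with cohomogeneity one, such as $O(p)\times O(n+1-p)$. Then $M_t/\ell(t)$ converges smoothly to the unit sphere as $t\to T$.
\end{thm}

\begin{rem}
Alessandroni and Sinestrari \cite{AS} proved convergence to a round point for $k=2$ and $\alpha>1$ when the ratio $\kappa_n/\kappa_1$ is initially close enough to one, and they conjectured that this hypothesis is unnecessary. We do not prove this conjecture in general, because the constant in \eqref{pinch} is not shown to be close to one. Theorem \ref{main} excludes type II singularities, collapsing and cylindrical limits throughout the range of the conjecture. What remains is to show that a compact ancient solution which satisfies \eqref{pinch} at all times is a sphere.
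\end{rem}

For speeds of degree one, a bound on $\kappa_n/\kappa_1$ comes from the maximum principle, as in the work of Huisken \cite{Hu} and Andrews \cite{A07}. For higher degree, the corresponding arguments of Schulze \cite{Sch}, Alessandroni and Sinestrari \cite{AS}, and Andrews and McCoy \cite{AM} need the initial ratio to be close to one. Powers of the Gauss curvature have a variational structure which makes this unnecessary \cite{AGN,BCD}. Andrews and Wei \cite{AW} removed the pinching hypothesis for the volume preserving version of \eqref{flow}, for all $k$ and $\alpha$. They bound the inradius and diameter by a monotone isoperimetric ratio, then bound the speed from below, and estimate the curvatures last. That ratio is not monotone under the contracting flow.

The closest earlier result is due to Luo, Wei, Zhang and Zhou \cite{LWZZ}. They found a monotone entropy for the single exponent $\alpha=k$, and proved both two-sided curvature bounds and convergence to a round point in that case. Li, Wang and Wu \cite{LWW} treated axially symmetric hypersurfaces for a bounded range of $\alpha$. Gao, Li and Ma \cite{GLM} showed that closed strictly convex self-similar solutions are spheres.

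We follow the order of estimates in \cite{AW}, but use no entropy. Instead we show that a very eccentric solution must become less eccentric after a bounded number of scales. In \S\ref{sec:time} we determine $T-t$, up to a constant factor, from the axes of $\Omega_t$. In \S\ref{sec:inradius} we show that the thin directions of a collapsed body hardly move, which gives the inradius bound. In \S\ref{sec:diam} we show that the cross-sections of a long body evolve almost independently and disappear quickly away from the middle, which gives the diameter bound. In \S\ref{sec:speed} we use Alexandrov reflection, as in \cite{CG,AW}, to keep the origin away from the boundary, and this gives the lower speed bound. Theorem \ref{round} is proved in \S\ref{sec:round} by counting sign changes, an idea of Matano \cite{Ma}.

\section{Preliminaries}

We always assume the hypotheses of Theorem \ref{main} or Theorem \ref{higher}, and write
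\[
\beta=\alpha/k>\tfrac12,\qquad F=E_k^\beta,\qquad \tau=T-t,\qquad\tau'=T-t'.
\]
The constants $c,C$, and those implied by $\lesssim$, $\gtrsim$ and $\approx$, depend only on $n,k,\alpha$ unless we indicate otherwise.

\subsection{The support function}
Let $s(z,t)$ be the support function of $\Omega_t$, extended to $\RR^{n+1}$ with degree one. The point with normal $z$ is $X(z)=Ds(z)$. The tensor $r_{ij}=\nabla_i\nabla_js+sg_{ij}$ on $\Sn$ has eigenvalues $r_i=1/\kappa_i$, so $r_1$ is the largest. The flow becomes
\[
\partial_ts=-F=-\Phi(r),\qquad \Phi(r)=E_k^\beta(r^{-1}).
\]
The function $\Phi$ is decreasing and homogeneous of degree $-\alpha$. It is convex because $E_k^{1/k}$ is inverse-concave. With $L^{ij}=-\dot\Phi^{ij}>0$ and $\mathcal L=L^{ij}\nabla_i\nabla_j$, we have \cite[Lemma 10]{AMZ}
\begin{align}
\partial_tF&=\mathcal LF+(\operatorname{tr}L)F,\label{evF}\\
\partial_tr_{ij}&=\mathcal Lr_{ij}-\ddot\Phi(\nabla_ir,\nabla_jr)-(\operatorname{tr}L)r_{ij}+(\alpha-1)Fg_{ij}.\label{evr}
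\end{align}
We denote the inradius and diameter of $\Omega_t$ by $\rho(t)$ and $D(t)$. Comparison with spheres gives $\rho\leq\ell\leq D$.

\subsection{The Harnack inequality}
By Andrews' Harnack inequality \cite[Theorem 5.6]{A94}, $t^{\alpha/(1+\alpha)}F(z,t)$ is non-decreasing in $t$ for each $z\in\Sn$. Thus $F(z,t)\leq2F(z,t')$ when $T/2\leq t\leq t'<T$. Since $s(z,t)=\int_t^TF$, for such times we have
\begin{equation}\label{harn}
F(z,t)\leq\frac{2s(z,t)}\tau,\qquad s(z,t)-s(z,t')\leq2(t'-t)F(z,t').
\end{equation}
Integration of the first inequality gives
\begin{equation}\label{incl}
\Omega_{t'}\supset(\tau'/\tau)^2\,\Omega_t.
\end{equation}
From now on all times are at least $T/2$.

\subsection{Axes of a convex body}
Let $\Omega$ be a convex body with centroid $p$. Then $\Omega-p\subset-(n+1)(\Omega-p)$. Together with John's theorem, this gives an ellipsoid $\El$ centred at the origin with
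\[
p+\El\subset\Omega\subset p+C\El
\]
(see \cite{Schn}). We call its semi-axes $a_1\leq\dots\leq a_{n+1}$ the \emph{axes} of $\Omega$, and denote their directions by $e_1,\dots,e_{n+1}$. The inradius is comparable to $a_1$ and the diameter to $a_{n+1}$.

\section{Estimate of the extinction time}\label{sec:time}

The first lemma expresses the speed bound in \eqref{harn} as a lower bound for volumes.

\begin{lem}\label{vol}
Let $f_0,\dots,f_k\in\RR^{n+1}$ satisfy $|f_i|\leq2$ and $|f_0\wedge\dots\wedge f_k|\geq1/2$. Put $z(y)=f_0+\sum_{i=1}^ky_if_i$. Suppose that, for all $y$ in a measurable set $U\subset[-1,1]^k$,
\[
s(z(y),t)\leq h,\qquad|\ip{X(z(y),t)}{f_i}|\leq w_i\quad(i=1,\dots,k).
\]
Then $|U|\,(\tau/h)^{1/\beta}\lesssim w_1\cdots w_k$.
\end{lem}

\begin{proof}
The function $y\mapsto s(z(y),t)$ is strictly convex, and its gradient has components $\ip X{f_i}$. Its Hessian determinant is comparable to the determinant of the restriction of $r$ to a $k$-dimensional subspace. The latter is at least the product of the $k$ smallest radii, hence at least $1/\sigma_k(\kappa)$. By \eqref{harn}, $1/\sigma_k(\kappa)\gtrsim(\tau/h)^{1/\beta}$. Integrate over $U$ and use the injectivity of the gradient.
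\end{proof}

Next we construct a body with prescribed axes whose speed is small at every normal. An ellipsoid does not serve this purpose, since its tips are too sharp.

\begin{lem}\label{slow}
Let $0<b_1\leq\dots\leq b_{k+1}=\dots=b_{n+1}=b$. Set
\[
m(z)=\max_ib_i|z_i|,\qquad\tau_*=b\,(b_1\cdots b_k)^\beta,\qquad\delta=\beta-\tfrac12.
\]
There is a convex body $P$, with support function $h_P\approx m$, which has the following property. If a translate of $\lambda P$ lies in a smooth strictly convex body and touches its boundary at a point with normal $z\in\Sn$, then at that point
\begin{equation}\label{slowF}
F\lesssim\lambda^{-\alpha}\Big(\frac{m(z)}b\Big)^{\delta}\,\frac{m(z)}{\tau_*}.
\end{equation}
\end{lem}

\begin{proof}
Define
\[
h_P=\sum_{j=0}^\infty2^{-j\delta/\alpha}\sum_{i\neq l}f_{jil},\qquad
f_{jil}(z)=\Big(b_l^2z_l^2+\min\{1,2^jb_l/b\}^2\,b_i^2z_i^2\Big)^{1/2}.
\]
Each $f_{jil}$ is a support function and $b_l|z_l|\leq f_{jil}\leq\sqrt2\,m$. Hence $h_P\approx m$.

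Fix the contact normal $z$ and write $m=m(z)$ and $m_l=\min\{m,b_l\}$. Choose $i$ with $b_i|z_i|=m$, and $j$ with $m\leq2^{-j}b<2m$. For $l\neq i$ the function $f_{jil}$ is smooth near $z$, and $f_{jil}(z)\approx m_l$. Differentiating twice gives
\[
D^2f_{jil}(z)\approx c_l^{-1}v_l\otimes v_l,\qquad\text{where}\quad v_l=e_l-\frac{z_l}{z_i}e_i,\quad c_l=\frac{m_l}{b_l^2}.
\]
The remaining summands of $h_P$ are convex. The contact condition therefore implies
\[
r\gtrsim\lambda(m/b)^{\delta/\alpha}\sum_{l\neq i}c_l^{-1}v_l\otimes v_l.
\]
The $v_l$ form a basis of $z^\perp$, whose dual basis consists of the orthogonal projections $e_l^\top$ of the $e_l$. Inverting the inequality, and using $|\bigwedge_{l\in I}e_l^\top|^2=\sum_{l\notin I}z_l^2$, we find
\[
\sigma_k(\kappa)\lesssim\lambda^{-k}(b/m)^{\delta/\beta}\sum_{|I|=k}\Big(\prod_{l\in I}c_l\Big)\sum_{l\notin I}z_l^2.
\]
Now $z_l^2\leq(m_l/b_l)^2=m_lc_l$, and both $c_l$ and $m_l/b_l$ are non-increasing in $l$. If $l_0$ is the first index not in $I$, the term belonging to $I$ is therefore at most a constant times
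\[
m_{l_0}\prod_{l\in I\cup\{l_0\}}c_l\leq m\,c_1\cdots c_{k+1}\leq\frac{(m/b)^2}{b_1\cdots b_k}.
\]
Since $2\beta-\delta=1+\delta$, this proves \eqref{slowF}.
\end{proof}

\begin{prop}\label{life}
If $a_i$ are the axes of $\Omega_t$, then $\tau\approx a_{k+1}(a_1\cdots a_k)^\beta$.
\end{prop}

\begin{proof}
The upper bound follows from Lemma \ref{vol} with $f_0=e_{k+1}$, $f_i=e_i$ and $U=[-1,1]^k$. For the lower bound, take $P$ from Lemma \ref{slow} with $b_i=\min\{a_i,a_{k+1}\}$, and let $p$ be the centroid of $\Omega_t$. Let $\lambda(t')$ be the largest number with $p+\lambda P\subset\Omega_{t'}$. Then $\lambda(t)\gtrsim1$. As long as $\lambda>0$, \eqref{slowF} gives $-\lambda'\lesssim\lambda^{-\alpha}/\tau_*$ almost everywhere. So $\lambda$ stays positive for a time $c\tau_*$.
\end{proof}

\section{Lower bound of the inradius}\label{sec:inradius}

\begin{prop}\label{noncollapse}
We have $\rho(t)\geq c\,\ell(t)$ for all $t$ sufficiently close to $T$.
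\end{prop}

\begin{proof}
Put $\theta=\rho/\ell$. We will find $\varepsilon>0$ and $N_0\geq2$, depending only on $n,k,\alpha$, such that
\begin{equation}\label{improve}
\theta(t)\leq\varepsilon\quad\Longrightarrow\quad\theta(t')\geq2\theta(t)\ \text{ for some $t'$ with }2\leq\tau/\tau'\leq N_0.
\end{equation}
This is enough. Indeed, \eqref{incl} gives $\theta(t')\geq(\tau'/\tau)^2\theta(t)$ in all cases. Apply \eqref{improve} when $\theta\leq\varepsilon$, and halve $\tau$ otherwise. Repeating this shows that eventually $\theta\geq\varepsilon/(4N_0^2)$.

If \eqref{improve} fails, there is a sequence of solutions and times $t$ for which it fails with $\varepsilon\to0$ and $N_0\to\infty$. We omit the index of the sequence. Let $\El$ and $a_i$ be the ellipsoid and axes of $\Omega=\Omega_t$, and put $b=a_{k+1}$. Proposition \ref{life} gives $\ell\lesssim b$, so $a_1/b\to0$. Along a subsequence there are $j\in\{1,\dots,k\}$ and $\Lambda\geq1$ such that
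\[
a_j/b\to0,\qquad a_{j+1}\geq b/\Lambda.
\]
Let $\Pi=\operatorname{span}\{e_1,\dots,e_j\}$. Fix $N\geq2$, define $t'$ by $\tau'=\tau/N$, and let $p$ be the centroid of $\Omega'=\Omega_{t'}$. By \eqref{incl},
\begin{equation}\label{inner}
p+cN^{-2}\El\subset\Omega'\subset\Omega.
\end{equation}
Let $w\lesssim a_j$ be the least width of the $j$-dimensional section $A=\Omega\cap(p+\Pi)$. The assertions below hold far enough along the sequence.

\smallskip
\emph{Step 1: $\rho(t')\gtrsim w$.}
We claim that $p+v/4\in\Omega'$ whenever $p+v\in A$. Take $P$ as in the proof of Proposition \ref{life}. By \eqref{inner} we can choose $\lambda\approx N^{-2}$ with $p+2\lambda P\subset\Omega'$. If the claim fails, then for some $\xi\in(0,1/4)$ the body $p+\xi v+\lambda P$ touches $\partial\Omega'$ from inside. At the contact normal $z$,
\[
2\lambda h_P(z)\leq s(z,t')-\ip pz=\xi\ip vz+\lambda h_P(z).
\]
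Hence $\lambda h_P(z)\leq\ip vz/4$ and $s(z,t')-\ip pz\leq\ip vz/2$. The first inequality gives $m(z)\lesssim N^2a_j=o(b)$. The two together give
\[
s(z,t)-s(z,t')\geq\tfrac12\ip vz\gtrsim N^{-2}m(z).
\]
But by \eqref{harn}, \eqref{slowF} and Proposition \ref{life}, the left side is at most $2\tau F(z,t')=o(m(z))$. This proves the claim.

It follows that $\Omega'$ contains a ball of radius $cw$ in $p+\Pi$. By \eqref{inner} it contains a larger ball in $p+\Pi^\perp$. Convexity gives $\rho(t')\gtrsim w$.

Under the hypothesis of Theorem \ref{higher}, $p$ is the fixed point of the group and so is also the centroid of $\Omega$. Then $w\gtrsim a_1$, and we go directly to Step 4. In Steps 2 and 3 we assume $k=2$.

\smallskip
\emph{Step 2: a volume inequality near $p$.}
Let $\zeta\in\Pi$ be a unit vector in whose direction $A$ has width $w$. By the Hahn--Banach theorem there are $\nu_\pm\in\pm\zeta+\Pi^\perp$ with $\ip{x-p}{\nu_\pm}\leq w$ on $\Omega$. By \eqref{inner}, $\nu_\pm=\pm\zeta+o(1)$. Since $p$ is the centroid of $\Omega'$ and $0\in\Omega'$,
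\begin{equation}\label{wedge}
|\ip x{\nu_\pm}|\leq Cw\quad\text{on }\Omega',\qquad\ip x{\nu_\pm}\leq Cw\quad\text{on }\Omega.
\end{equation}
Set $\mu=\nu_++\nu_-\in\Pi^\perp$, and choose $e=\pm e_3$ with $\ip e\mu\geq0$. Define
\[
g=e+\frac bw\mu,\qquad f_0=\frac g{|g|},\qquad h=\frac b{|g|},\qquad f_1=\frac{\nu_+-\nu_-}2.
\]
Then $h\leq b$, and $w/h\leq w/b+|\mu|\to0$. Let $f_2$ be a unit vector orthogonal to $\zeta$ and $f_0$. We take it in $\Pi$ if $j=2$, and in $\operatorname{span}\{e_2,e_3\}$ if $j=1$. Then $|\ip x{f_2}|\lesssim W$ on $\Omega$, where $W=a_2$ if $j=2$ and $W=b$ if $j=1$.

On $\Omega$, \eqref{wedge} gives $\ip x\mu\leq Cw$ and $|\ip x{f_1}|\leq Cw-\frac12\ip x\mu$. Let $z=f_0+y_1f_1+y_2f_2$ with $|y_1|\leq1$ and $|y_2|\leq\min\{1,h/W\}$. For $x\in\Omega$ we then have
\[
\ip xz\leq Ch+\Big(\frac hw-\frac12\Big)\ip x\mu.
\]
In particular $s(z,t)\lesssim h$. At $x=X(z,t)$ the left side is non-negative, so $-\ip x\mu\lesssim w$ and hence $|\ip x{f_1}|\lesssim w$. Lemma \ref{vol} now gives
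\begin{equation}\label{cap}
\min\{1,h/W\}\,(\tau/h)^{1/\beta}\lesssim wW.
\end{equation}
We also note from \eqref{wedge} that
\begin{equation}\label{widths}
|\ip x{f_0}|\lesssim h,\qquad|\ip x{f_1}|\lesssim w\qquad\text{on }\Omega'.
\end{equation}

\smallskip
\emph{Step 3: the lower bound for $w$.}
By Proposition \ref{life}, $(\tau/b)^{1/\beta}\approx a_1a_2$.

Suppose that $j=2$. Since $f_0\in\Pi^\perp$, \eqref{inner} and \eqref{widths} give $h\gtrsim N^{-2}b$, so $h\geq W$. Then \eqref{cap} and $h\leq b$ give $w\gtrsim a_1$.

Suppose that $j=1$, and allow the constants to depend on $\Lambda$. Put $x=w/a_1$ and $y=h/b\leq1$. Then \eqref{cap} says that $x\gtrsim y^{1-1/\beta}$. If $\beta\leq1$, it follows that $x\gtrsim1$. If $\beta>1$, we apply Lemma \ref{vol} at time $t'$, with $f_0$ and $f_2$ interchanged and $U=[-1,1]^2$. By \eqref{widths} this gives $(\tau'/b)^{1/\beta}\lesssim wh$, that is, $xy\gtrsim N^{-1/\beta}$. Therefore
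\[
x^{2-1/\beta}\gtrsim(xy)^{1-1/\beta}\gtrsim N^{-(\beta-1)/\beta^2}.
\]
Thus $x\gtrsim N^{-\gamma}$, where
\[
\gamma=\frac{\beta-1}{\beta(2\beta-1)}<\frac1{1+2\beta}=\frac1{1+\alpha}.
\]

\smallskip
\emph{Step 4: conclusion.}
In every case $\theta(t')\geq c(\Lambda)N^{\frac1{1+\alpha}-\gamma}\theta(t)$ for some $0\leq\gamma<\frac1{1+\alpha}$, where $c(\Lambda)$ and $\gamma$ do not depend on $N$. For a large fixed $N$ this contradicts the choice of the sequence.
\end{proof}

\section{Upper bound of the diameter}\label{sec:diam}

Define
\[
Z(t)=\max_{\Sn}\,F(\cdot,t)\,r_1(\cdot,t).
\]
The product $Fr_1$ is part of the test function used for self-similar solutions in \cite{BCD,GLM}, and $F\operatorname{tr}r$ is used in \cite{LWZZ}. We first bound $Z$ in terms of the diameter, and then bound the diameter at later times in terms of $Z$.

\begin{lem}\label{Zlem}
For $t<t'$,
\[
Z(t')\leq Z(t)+C\sup_{[t,t']}\frac{D^2}\tau+C\int_t^{t'}\frac{D^2}{\tau^2}.
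\]
\end{lem}

\begin{proof}
By \eqref{harn}, $F\leq2D/\tau$. It suffices to show that at a spatial maximum of $Fr_1$ either $\partial_t(Fr_{11})\leq(\alpha-1)F^2$ or $Fr_1\lesssim D^2/\tau$. Diagonalise $r$ at this point and put $B=\nabla_1r$. The Codazzi identity and the first order condition give $B_{1i}=\nabla_ir_{11}=-r_1\nabla_iF/F$. By \eqref{evF} and \eqref{evr},
\[
\partial_t(Fr_{11})\leq(\alpha-1)F^2-F\Big(\ddot\Phi(B,B)-\frac2{r_1}\sum_iL^{ii}B_{1i}^2\Big).
\]
Let $Y_{ij}=\kappa_i\kappa_jB_{ij}$, and let dots on $F$ denote derivatives with respect to $r^{-1}$. Then $L^{ii}=\dot F^{ii}\kappa_i^2$ and $\ddot\Phi(B,B)=\ddot F(Y,Y)+2\sum_{i,j}\dot F^{ii}Y_{ij}^2/\kappa_j$. So the bracket equals
\[
\ddot F(Y,Y)+2\sum_i\sum_{j\neq1}\dot F^{ii}Y_{ij}^2/\kappa_j.
\]
The off-diagonal entries of $Y$ contribute non-negatively, because $\sigma_{k-1}(\kappa|i)\geq\kappa_j\sigma_{k-2}(\kappa|ij)$. Put
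\[
x_i=\frac{Y_{ii}}{\kappa_i},\qquad w_i=\frac{\kappa_i\sigma_{k-1}(\kappa|i)}{\sigma_k},\qquad w_{ij}=\frac{\kappa_i\kappa_j\sigma_{k-2}(\kappa|ij)}{\sigma_k},\qquad A=\sum_iw_ix_i.
\]
The first order condition says that $x_1=\beta A$. The diagonal entries contribute $\beta FQ$, where
\[
Q=(\beta-1)A^2+\sum_{i\neq j}w_{ij}x_ix_j+2\sum_{j\neq1}w_jx_j^2.
\]
Write $w=w_1$. This is the smallest of the $w_i$, whose sum is $k$, so $w\leq k/n$.

(i) Suppose that $\alpha\leq n$. Give each $k$-element set $I$ the probability $\prod_{i\in I}\kappa_i/\sigma_k$. The variance of $\sum_{i\in I}x_i$ is non-negative, so $\sum_iw_ix_i^2+\sum_{i\neq j}w_{ij}x_ix_j\geq A^2$. Hence
\[
Q\geq\beta A^2-wx_1^2=\beta(1-\beta w)A^2\geq0.
\]

(ii) Suppose that $k=2$. For $j\geq2$ let $\lambda_j=\kappa_j/(\kappa_2+\dots+\kappa_n)$. Let $\mathbb E$ denote the average over pairs $2\leq i<j$ with weights proportional to $\lambda_i\lambda_j$. Put $p=\sum_{j\geq2}\lambda_jx_j$ and $q=\mathbb E(x_i+x_j)$. Then
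\begin{align*}
A&=w(x_1+p)+(1-w)q,\\
Q&=(\beta-1)A^2+2wx_1p+2w\sum_{j\geq2}\lambda_jx_j^2+\frac{1-w}2\,\mathbb E\big[3(x_i+x_j)^2+(x_i-x_j)^2\big].
\end{align*}
Expanding the sums gives $2p-q=\mathbb E[(\lambda_i-\lambda_j)(x_i-x_j)]$, so $(2p-q)^2\leq\mathbb E(x_i-x_j)^2$. Set $v=q-p$, so that $p=(1-\beta w)A-(1-w)v$. By Jensen's inequality,
\begin{align*}
Q&\geq(\beta-1)A^2+2\beta wAp+2p^2+2(1-w)qv\\
&=(\beta+1-2\beta w)A^2-2(1-w)Av+2(1-w)v^2\ \geq\ \big(\tfrac12-\beta(2w-1)\big)A^2.
\end{align*}
This is non-negative if $n\geq4$. If $n=3$, then $2w-1=(r_2+r_3-r_1)/\operatorname{tr}r\leq r_3/r_1$. So either $Q\geq0$ or $r_1\leq2\beta r_3$. In the latter case
\[
Fr_1\lesssim F^{1-1/\alpha}\lesssim(D/\tau)^{1-1/\alpha}\lesssim D^2/\tau,
\]
where the last inequality uses $D\geq\ell$.
\end{proof}

\begin{lem}\label{Dlem}
For each $N\geq2$ there is $C_N=C_N(n,k,\alpha)$ such that
\[
D(t')^2\leq CZ(t)\tau'+C_N\ell(t)^2
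\]
whenever $t$ is sufficiently close to $T$ and $\tau/N\leq\tau'\leq\tau$. The constant $C$ does not depend on $N$.
\end{lem}

\begin{proof}
We will choose a small $c_0\leq1/2$ and a large $C_1$, both independent of $N$. By \eqref{incl}, after increasing $N$ if necessary, it is enough to consider $\tau'\leq c_0\tau$. We take $t$ so close to $T$ that the earlier estimates apply from time $t-\tau$ onwards. If the assertion fails with $C=C_1$, then after rescaling there is a sequence of solutions with
\begin{equation}\label{contra}
\tau=1,\qquad1/N\leq\tau'\leq c_0,\qquad D(t')\to\infty,\qquad D(t')^2>C_1Z(t)\tau'.
\end{equation}
We will construct an inner barrier which survives beyond time $T$.

Let $\El$ and $a_i$ be the ellipsoid and axes of $\Omega_{t'}$. For this proof only, move the origin to the centroid of $\Omega_{t'}$. By Proposition \ref{noncollapse}, $c(N)\leq a_1\leq C$. Along a subsequence there is $j\in\{1,\dots,n\}$ such that $a_j$ is bounded and $a_{j+1}\to\infty$. Let $\Pi=\operatorname{span}\{e_1,\dots,e_j\}$.

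\smallskip
\emph{Step 1: the cross-sections.}
For $y\in\Pi^\perp$ in the interior of $\El$ and $\xi\in[t-1,t']$, let $\varphi(\omega,y,\xi)$ be the support function of $(\Omega_\xi-y)\cap\Pi$ at the unit vector $\omega\in\Pi$. This function is non-negative and concave in $y$. By \eqref{incl} it is bounded along the sequence. Put $R=a_{n+1}/2$, and restrict to $y=ae_{n+1}$ with $|a|\leq R$. Since $a_{j+1}\to\infty$, concavity gives
\[
W:=(1+|D_y\varphi|^2)^{1/2}=1+o(1).
\]

For a smooth strictly convex body in $\Pi$ with support function $\varphi$, let $G(\varphi)$ be the value of $E_k^\beta$ on its $j-1$ principal curvatures, completed by zeros. Like $\Phi$, the operator $G$ is convex and homogeneous of degree $-\alpha$. The second fundamental form of a section is $W$ times the restriction of that of $M_\xi$. Eigenvalue interlacing therefore gives
\begin{equation}\label{sub}
\partial_\xi\varphi=-WF\leq-W^{1-\alpha}G(\varphi)\leq-(1-o(1))G(\varphi).
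\end{equation}

Write $\varphi_a(\xi)=\varphi(\cdot,ae_{n+1},\xi)$. Fix $\omega$, and let $X(a)\in M_t$ be the corresponding boundary point of the section, with normal $\nu$. Then $X''\in\Pi$ and $|X'|\geq1$, so
\[
-\partial_a^2\varphi_a(t)=-W\ip{X''}\nu\geq W\kappa_1\geq WF/Z(t).
\]
On the other hand, \eqref{harn} gives
\[
\varphi_a(t-1)-\varphi_a(t)\leq W\big(s(\nu,t-1)-s(\nu,t)\big)\leq2WF.
\]
Define
\[
\psi_1=\frac{\varphi_R+\varphi_{-R}}2,\qquad\psi_2=\int_{-R}^R\frac{R-|a|}{R^2}\,\varphi_a\,da,\qquad\eta=\frac{R^2}{4Z(t)},\qquad\varepsilon=\frac\eta{1+\eta}.
\]
Integrating the last two inequalities against $(R-|a|)/2$, we find
\[
\varphi_0(t)-\psi_1(t)\geq\eta\big(\psi_2(t-1)-\psi_2(t)\big).
\]
Since $\psi_2(t)\leq\varphi_0(t)$ by concavity, it follows that
\begin{equation}\label{middle}
\varphi_0(t)\geq(1-\varepsilon)\psi_1(t)+\varepsilon\psi_2(t-1).
\end{equation}

\smallskip
\emph{Step 2: a family which lasts too long.}
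Let $\varepsilon_1=1-\varepsilon$, $\varepsilon_2=\varepsilon$, $T_1=1-\tau'$ and $T_2=2-\tau'$. Set
\[
T_*=\Big(\sum_{i=1}^2\varepsilon_iT_i^{\frac1{1+\alpha}}\Big)^{1+\alpha},\qquad
\psi(\xi)=\varepsilon_1\psi_1\Big(t+\frac{T_1}{T_*}\xi\Big)+\varepsilon_2\psi_2\Big(t-1+\frac{T_2}{T_*}\xi\Big)
\]
for $0\leq\xi\leq T_*$. By convexity, $\psi_1$ and $\psi_2$ satisfy the final inequality in \eqref{sub}. Homogeneity, and convexity with the weights $\varepsilon_i(T_i/T_*)^{1/(1+\alpha)}$, give $G(\psi)\leq\sum_i\varepsilon_i(T_i/T_*)G(\psi_i)$. Hence $\psi$ satisfies the same inequality.

We have $2\geq T_*\geq1-\tau'+c\varepsilon$, and \eqref{contra} gives $\varepsilon\gtrsim\min\{1,C_1\tau'\}$. We now fix $c_0$ and $C_1$ so that $T_*\geq1+\tau'\geq1+1/N$. Choose $\lambda<1$ with $\lambda^{1+\alpha}(1+1/N)>1$, and put $\hat\psi(\xi)=\lambda\psi(\lambda^{-1-\alpha}\xi)$ for $0\leq\xi\leq1$. Then
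\[
\partial_\xi\hat\psi\leq-(1-o(1))G(\hat\psi).
\]

\smallskip
\emph{Step 3: the barrier.}
Write $z=z'+z''\in\Pi\oplus\Pi^\perp$. Fix $d>0$, independent of the member of the sequence, with $4d<(1-\lambda)a_1$. Define a family of support functions by
\[
q(z,\xi)=\hat\psi(z',\xi)+d(2-\xi)|z|+\chi(z,\xi),\qquad\chi=\big(d^2|z'|^2+\varrho^2|z''|^2\big)^{1/2},
\]
where
\[
\varrho(\xi)=\tfrac12(1-\lambda)a_{j+1}\exp(-4d^{-1-\alpha}\xi).
\]
Note that $\varrho\to\infty$ uniformly on $[0,1]$. At $\xi=0$, the last two terms of $q$ define a body inside $(1-\lambda)\El$. So \eqref{middle} gives $q(\cdot,0)<s(\cdot,t)$.

Suppose that $q(\cdot,\xi)$ first touches $s(\cdot,t+\xi)$ at some $z\in\Sn$. There $\partial_\xi q\geq-F$. All principal radii of $M_{t+\xi}$ at this normal are at least $d$, so $F\leq d^{-\alpha}$.

If $\varrho|z''|\geq d|z'|$, then $\varrho|z''|\geq d/\sqrt2$ and
\[
\partial_\xi q\leq\partial_\xi\chi=-4d^{-1-\alpha}\varrho^2|z''|^2/\chi\leq-2d^{-\alpha},
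\]
which is a contradiction.

Otherwise $|z'|=1-o(1)$. For $v=v'+v''$ with $v'\perp z'$ we have
\[
D^2\chi(v,v)=\chi^{-1}\min_{\theta\in\RR}\big(d^2|v'-\theta z'|^2+\varrho^2|v''-\theta z''|^2\big)\geq\frac{\varrho^2|v''|^2}{2\sqrt2\,d}.
\]
By the min--max principle, $n+1-j$ of the principal curvatures of $M_{t+\xi}$ are $o(1)$. The others are bounded both by $1/d$ and by the corresponding curvatures of $\hat\psi$. Hence $F\leq\min\{G(\hat\psi),d^{-\alpha}\}+o(1)$. But then
\[
\partial_\xi q\leq-(1-o(1))G(\hat\psi)-d<-F,
\]
again a contradiction.

Thus $\Omega_{t+\xi}$ contains a ball of radius $d$ for every $\xi<1$. This is impossible, since $T=t+1$.
\end{proof}

\begin{prop}\label{bounded}
For all $t$ sufficiently close to $T$,
\begin{equation}\label{bounds}
c\ell\leq\rho\leq D\leq C\ell,\qquad F\leq C\ell^{-\alpha},\qquad Z\leq C\ell^{1-\alpha}.
\end{equation}
\end{prop}

\begin{proof}
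Let $\tau'=\tau/N$. Lemmas \ref{Zlem} and \ref{Dlem} give
\[
Z(t')\leq C(1+\log N)Z(t)+C_N\ell(t)^{1-\alpha}.
\]
The scale-invariant quantity $\tilde Z=\ell^{\alpha-1}Z$ therefore satisfies
\[
\tilde Z(t')\leq C(1+\log N)N^{-\frac{\alpha-1}{\alpha+1}}\tilde Z(t)+C_N.
\]
Since $\alpha>1$, we can fix $N$ so that the coefficient of $\tilde Z(t)$ is at most $1/2$. Iteration gives $\limsup_{t\to T}\tilde Z\leq2C_N$. The bound on $D$ follows from Lemma \ref{Dlem} with $t'=t$, the bound on $F$ from \eqref{harn}, and the bound on $\rho$ from Proposition \ref{noncollapse}.
\end{proof}

\section{Lower bound of the speed}\label{sec:speed}

Since $\kappa_1\geq F/Z$ and $\sigma_k\geq\kappa_n\kappa_1^{k-1}$, the estimates \eqref{bounds} show that, pointwise,
\begin{equation}\label{local}
F\geq\varepsilon\ell^{-\alpha}\quad\Longrightarrow\quad c(\varepsilon)\ell\leq r_i\leq C(\varepsilon)\ell\quad(i=1,\dots,n).
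\end{equation}
To bound $F$ from below, we show that the extinction point stays away from $M_t$.

\begin{prop}\label{interior}
We have $s\geq c\ell$ on $\Sn$ for all $t$ sufficiently close to $T$.
\end{prop}

\begin{proof}
Translate time so that $T=0$. Consider sequences of solutions $s_i$ which shrink to the origin at time zero and satisfy \eqref{harn} and \eqref{bounds} on $[-i,0)$. Let $\mathcal K$ be the set of their locally uniform limits on $\Sn\times(-\infty,0)$. This set is compact and invariant under parabolic rescaling, and it contains all blow-up limits of our solution. So it is enough to prove that every $u\in\mathcal K$ is positive.

By \eqref{incl}, the set $\mathcal N(u)=\{z:u(z,t)=0\}$ does not depend on $t$. It is closed and spherically convex. It lies in an open hemisphere, because $u(\cdot,t)$ is the support function of a body with interior points. If $\mathcal N(u)$ is non-empty, it therefore lies in a unique smallest spherical cap. This cap has radius less than $\pi/2$, and its centre belongs to $\mathcal N(u)$.

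Suppose that $\mathcal N(u)$ is non-empty for some $u\in\mathcal K$. The radius of the cap is upper semicontinuous in $u$, so we can choose $u$ to maximise it. Let $-e$ be the centre of the cap, and put $\Sn_+=\{z:\ip ze\geq0\}$.

For each $z\in\Sn_+$, the function $u(z,\cdot)$ is unbounded. Otherwise a blow-down limit of $u$ would vanish on $\mathcal N(u)\cup\{z\}$, and its cap would be strictly larger. By compactness and monotonicity in $t$, there is $t_*<-1$ such that $u(\cdot,t_*)-u(\cdot,-1)$ has a positive lower bound on a neighbourhood $U$ of $\Sn_+$. Let $s_i\to u$. By \eqref{harn} and \eqref{local}, the principal radii of $s_i(\cdot,-1)$ have a positive lower bound on $U$ which is independent of $i$.

Along a unit speed meridian $z(\theta)$ from $e$ to $-e$,
\[
\frac d{d\theta}\ip{X(z(\theta))}e=-\sin\theta\;r(z',z')<0.
\]
So the height $\ip{X_i(z,-1)}e$ decreases along each meridian, and it drops by a definite amount in the part of $U$ below the equator. It is everywhere at least $-s_i(-e,-1)$, which tends to zero. Hence there is $\lambda>0$ such that, for large $i$, the height is at least $2\lambda$ on $\Sn_+$ and at least $-\lambda$ on $\Sn$.

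Write $z\in\Sn_+$ as $z=z^\perp+ae$, and let $z^*=z^\perp-ae$. Then
\[
s_i(z,-1)-s_i(z^*,-1)=\int_{-a}^a\ip{X_i(z^\perp+be,-1)}e\,db\geq\lambda\ip ze.
\]
The functions $s_i(z,t)$ and $s_i(z^*,t)+\lambda\ip ze$ solve the same equation and agree on $\partial\Sn_+$. By the maximum principle, the inequality between them persists for $-1\leq t<0$. Taking $z=e$ and letting $t\to0$ gives $0\geq\lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{higher}]
We now know that $c\ell\leq s\leq C\ell$ near $T$. Given $t$ close to $T$, choose $t_0<t$ with $c\ell(t_0)=2C\ell(t)$. By \eqref{harn},
\[
F(z,t)\geq\frac{s(z,t_0)-s(z,t)}{2(t-t_0)}\gtrsim\ell(t)^{-\alpha}.
\]
So \eqref{pinch} follows from \eqref{local}. The function $u=s/\ell$, in the time variable $\vartheta=-\log\ell$, satisfies
\begin{equation}\label{norm}
\partial_\vartheta u=u-\Phi(\nabla^2u+ug).
\end{equation}
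This equation is concave in $\nabla^2u$, and it is uniformly parabolic by \eqref{pinch}. Krylov's estimate \cite{Kr} and the Schauder estimates bound all derivatives of $u$ for large $\vartheta$. Together with $u\geq c$, this gives the statement about subsequences.
\end{proof}

\section{Smooth convergence}\label{sec:round}

\begin{proof}[Proof of Theorem \ref{round}]
The group fixes the extinction point, so $u$ is invariant. The orbit space of $\Sn$ is an interval $[0,\theta_0]$, parametrised by the distance $\theta$ to a non-principal orbit $O$. The function $v=\partial_\vartheta u$ satisfies
\begin{equation}\label{lin}
\partial_\vartheta v=L^{ij}\nabla_i\nabla_jv+(1+\operatorname{tr}L)v.
\end{equation}
Smooth solutions of \eqref{norm} are real analytic in the space variables \cite{Fr}, and hence so is $v$. Thus $v(\cdot,\vartheta)$ has finitely many sign changes on $[0,\theta_0]$.

Let $\vartheta_1<\vartheta_2$. By the maximum principle on $\Sn$, each component of $\{v\neq0\}$ in $[0,\theta_0]\times[\vartheta_1,\vartheta_2]$ meets $\{\vartheta=\vartheta_1\}$. Points at time $\vartheta_2$ where $v$ has alternating signs can therefore be joined to time $\vartheta_1$ by paths of constant sign. Paths of opposite sign cannot cross, so their order is preserved. Hence the number of sign changes is non-increasing, and is eventually constant. From then on, either $v\equiv0$, or the first sign taken by $v$ on $[0,\theta_0]$ is also constant. It follows that $u|_O$ is eventually monotone, and so it converges.

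Let $u_\infty$ be a smooth limit on $\Sn\times\RR$ of time translates of $u$, and put $v_\infty=\partial_\vartheta u_\infty$. Then $v_\infty=0$ on $O$ at all times. Suppose that $v_\infty\not\equiv0$, and let $m$ be the least order of vanishing of $v_\infty(\cdot,\vartheta)$ on $O$, taken over all $\vartheta$. It is finite by analyticity, and $m\geq2$ because smooth invariant functions are even in $\theta$. Write $v_\infty=c(\vartheta)\theta^m+O(\theta^{m+1})$ with $c\not\equiv0$. Then \eqref{lin} gives
\[
c(\vartheta)\,L^{ij}\big((m-1)\nabla_i\theta\,\nabla_j\theta+\theta\,\nabla_i\nabla_j\theta\big)=O(\theta).
\]
Since $\theta$ is the distance to a smooth submanifold, $\nabla^2\theta$ is bounded below near $O$. As $L$ is positive definite, we conclude that $c\equiv0$, a contradiction.

So $u_\infty$ is stationary, and defines a closed strictly convex hypersurface with $E_k^\beta=\ip X\nu$. By \cite[Theorem 1.4]{GLM}, such a hypersurface is a round sphere when $k\leq n-1$ and $\beta\geq1/k$. The equation then forces $u_\infty\equiv1$. Every limit is therefore the unit sphere, and $u\to1$ smoothly.
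\end{proof}

\end{document}
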